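\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Face vectors of sphere bundles over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the face vectors of triangulations of the two sphere bundles over the circle in every dimension, which gives an analogue of the $g$-theorem for these manifolds. From dimension five on, the inequalities of the manifold $g$-theorem are not sufficient. Algebraically, the missing condition says that a certain initial ideal contains the square of an ideal generated by variables. We prove it for all homology manifolds with nonzero first Betti number modulo $2$.
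\end{abstract}

\section{Introduction}

The $g$-theorem of Billera--Lee \cite{BL} and Stanley \cite{St} describes all face vectors of simplicial polytopes. The route to its extension to spheres is the strong Lefschetz property. Murai \cite{Mu} proved this property in every characteristic for strongly edge decomposable spheres, and used Kalai's squeezed spheres to realize every algebraic shifted complex that it permits. The property is now known for all spheres in characteristic $2$ (see \cite{Ad,PP,APP,KX}), so the face vectors of spheres are completely understood.

The next problem is to describe the face vectors of the triangulations of a given closed manifold. Here there is a general necessary condition, Kalai's manifold $g$-conjecture, which follows from the Lefschetz property of spheres by work of Novik and Swartz \cite{NS1,NS2} (see also \cite{MN}). Complete answers, however, are known to us only in small dimensions, for example for some $3$-manifolds \cite{Wa,LSS} and $4$-manifolds \cite{Sw}. For sphere bundles over the circle, Chestnut, Sapir and Swartz \cite{CSS} determined the possible numbers of vertices and edges. In this paper we determine the whole face vector of these bundles, in every dimension.

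Let $\Gamma$ be a $(d-1)$-dimensional simplicial complex on $[n]=\{1,\dots,n\}$, and let $f_i(\Gamma)$ be the number of its $i$-dimensional faces. Its \textit{$h$-polynomial} $h(\Gamma,t)=\sum_j h_j(\Gamma)t^j$ is defined by
\[
\sum_{F\in\Gamma}\Big(\frac{t}{1-t}\Big)^{|F|}=\frac{h(\Gamma,t)}{(1-t)^d}.
\]
Throughout the paper we set $k=\lfloor d/2\rfloor$. The \textit{$g$-vector} of $\Gamma$ is $(1,g_1,\dots,g_k)$, where $g_j=h_j-h_{j-1}$. Thus $g_1=n-d-1$ and $g_2=f_1-dn+\binom{d+1}2$. For the triangulations of a fixed closed manifold, the $g$-vector and the face vector determine each other, by Klee's relations \cite{Kl}.

An \textit{order ideal} on $x_1,\dots,x_p$ is a set of monomials which contains $1,x_1,\dots,x_p$ and is closed under taking divisors. A vector $(a_0,\dots,a_k)$ is an \textit{$M$-vector} if there is an order ideal with exactly $a_j$ monomials of degree $j$ for $0\le j\le k$.

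\begin{definition}\label{def}
An $M$-vector $(a_0,\dots,a_k)$ is \textit{$d$-restricted} if $a_1\geq d$ and the order ideal can be chosen to contain no monomial $x_ix_j$ with $1\le i\le j\le d$.
\end{definition}

Proposition \ref{numerical} expresses this condition by explicit inequalities of Macaulay type. Our main result is the following.

\begin{theorem}\label{main1}
Let $d\geq4$, and let $M$ be $S^{d-2}\times S^1$ or the nonorientable $S^{d-2}$-bundle over $S^1$. An integer vector $(1,g_1,\dots,g_k)$ is the $g$-vector of a triangulation of $M$ if and only if the following conditions hold.
\begin{itemize}
\item[(i)] The vector
\[
\Big(1,\ g_1,\ g_2-\tbinom{d+1}2,\ g_3+\tbinom{d+1}3,\ \dots,\ g_k-(-1)^k\tbinom{d+1}k\Big)
\]
is a $d$-restricted $M$-vector.
\item[(ii)] If $g_1=d$, then $M$ is orientable exactly when $d$ is odd.
\end{itemize}
Every such vector is the $g$-vector of a PL triangulation of $M$.
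\end{theorem}

For $d\le5$ the theorem is contained in \cite{Wa,Sw,CSS}. For these bundles, the manifold $g$-theorem says that the vector in (i) is an $M$-vector and that $g_2\le\binom{g_1+1}2$. This is strictly weaker than (i) for every $d\geq6$.

\begin{exam}
Consider triangulations of $S^4\times S^1$ with $14$ vertices, any two of which are adjacent. The vector in (i) is $(1,7,7,a)$, and the number of facets is $91+a$. Macaulay's bound allows $0\le a\le11$. In Definition \ref{def} the only available cubic monomials are $x_ix_7^2$ with $1\le i\le7$. Hence the numbers of facets which occur are exactly $91,92,\dots,98$.
\end{exam}

The new restriction is not special to sphere bundles. By a \textit{homology manifold} we mean a connected pure simplicial complex in which the link of every nonempty face has the $\FF$-homology of a sphere of the dimension of that link. Every triangulation of a connected closed manifold is one. We write $\beta_i$ for the Betti numbers over $\FF$, and set
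\[
\hat g_2=g_2-\binom{d+1}2\beta_1,\qquad
\hat g_j=g_j+\binom{d+1}j\sum_{i=1}^{j-2}(-1)^{j-i}\beta_i\quad(j\ne2).
\]

\begin{theorem}\label{main2}
Let $\Gamma$ be a homology manifold of dimension $d-1\geq3$ with $\beta_1\ne0$. Then $(1,\hat g_1,\dots,\hat g_k)$ is a $d$-restricted $M$-vector.
\end{theorem}

We do not claim that Theorem \ref{main2} is sharp for other manifolds, and we do not solve the characterization problem for them.

A class in $H^1(\Gamma;\FF)$ gives $\binom{d+1}2$ quadrics in the socle of a quotient of the Stanley--Reisner ring, as in the work of Novik and Swartz. The known inequalities use only the number of these quadrics. We show that they restrict to a basis of all quadrics in $d$ suitable variables. For this we place the vertices on the moment curve, where the restriction map becomes a symmetric bilinear form, and we prove that this form is anisotropic. Proving anisotropy by separating squares in characteristic $2$ is an idea of Papadakis and Petrotou \cite{PP}, and it was used on the moment curve in \cite{AHKKS}.

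In \S2 we prove a rigidity statement on the moment curve, using edge contractions. In \S3 we study the quadrics and prove Theorem \ref{main2}. In \S4 we describe restricted $M$-vectors numerically. Finally, in \S5, we build triangulations from cones over squeezed balls and prove Theorem \ref{main1}.

\section{Rigidity on the moment curve}

In this section and the next, $\Gamma$ is a homology manifold of dimension $d-1\geq3$ on $[n]$. We write $\st(v)$ for the closed star of a vertex $v$. Let $K$ be a field of characteristic $2$, and let $t_1,\dots,t_n\in K$ be algebraically independent over $\FF$.

Let $\PP_d\subset K[X]$ be the space of polynomials of degree less than $d$. Let $\Sy_d\subset K[X,Y]$ be the space of symmetric polynomials of degree less than $d$ in each variable. For any set $F$ of $d$ vertices, interpolation shows that
\begin{equation}\label{interp}
\rho\longmapsto\big(\rho(t_u,t_v)\big)_{u,v\in F}
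\end{equation}
is an isomorphism from $\Sy_d$ to the space of symmetric $d\times d$ matrices. In particular, $\dim_K\Sy_d=\binom{d+1}2$.

A \textit{$d$-motion} of a simplicial complex is a family of polynomials $m_v\in\PP_d$, indexed by its vertices, such that $m_u(t_v)=m_v(t_u)$ for every edge $\{u,v\}$. It is \textit{trivial} if there is $\rho\in\Sy_d$ with $m_v(X)=\rho(t_v,X)$ for all $v$. By \eqref{interp}, the polynomials $m_v$ at any $d$ vertices determine $\rho$. A complex with at least $d$ vertices is \textit{$d$-rigid} if all its $d$-motions are trivial.

This form of rigidity was studied in \cite{CS}. The proof of the next lemma follows the vertex splitting argument of Whiteley \cite{Wh} and the coning and gluing argument of Kalai \cite{K1}.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] A cone over a $(d-1)$-rigid complex is $d$-rigid.
\item[(ii)] Every triangulated $2$-sphere is $3$-rigid.
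\item[(iii)] The complex $\Gamma$ and the stars of its vertices are $d$-rigid.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v$ be the apex and $(m_u)$ a $d$-motion. By \eqref{interp} we may subtract a trivial motion so that $m_v=0$. Then $m_u(t_v)=0$ for all $u\ne v$, so we can write $m_u=(t_u+t_v)(X+t_v)m'_u$. The $m'_u$ form a $(d-1)$-motion of the base, which comes from some $\rho'\in\Sy_{d-1}$. Then $(m_u)$ comes from $(X+t_v)(Y+t_v)\rho'$.

(ii) We must show that the space of $3$-motions has dimension at most $6$. For the boundary of a tetrahedron, subtract a trivial motion so that three of the polynomials vanish. The fourth then has three roots and is zero.

Any other triangulated $2$-sphere has an edge $\{u,v\}$ with exactly two common neighbours $a,b$, whose contraction is again a $2$-sphere (see \cite{Wh}). Specialize $t_u$ to $t_v$ in the linear equations defining motions. This cannot decrease the dimension of the solution space. For a solution of the specialized system, $m_u+m_v$ vanishes at $t_v,t_a,t_b$, so $m_u=m_v$. The solution is therefore a motion of the contraction, and we conclude by induction on the number of vertices.

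(iii) We use induction on $d$. A vertex link is a triangulated $2$-sphere if $d=4$, and a homology manifold of dimension $d-2$ if $d>4$. So it is $(d-1)$-rigid, and the stars are $d$-rigid by (i). A motion of $\Gamma$ thus gives an element of $\Sy_d$ on each star. The stars of adjacent vertices share a facet, which has $d$ vertices, so these elements agree. Since $\Gamma$ is connected, the motion is trivial.
\end{proof}

We write $c_{uv}$ for the value of a $1$-cochain $c$ on the edge $\{u,v\}$, and set $c_{uu}=0$.

\begin{proposition}\label{cocycle}
Let $c$ be a $1$-cocycle of $\Gamma$ with values in $\Sy_d$. Suppose that there are $m_1,\dots,m_n\in\PP_d$ such that
\[
c_{uv}(t_u,t_v)=m_u(t_v)+m_v(t_u)\qquad\text{for every edge }\{u,v\}.
\]
Then $c$ is a coboundary.
\end{proposition}

\begin{proof}
Fix a vertex $r$. Every edge $\{u,v\}$ of $\st(r)$ satisfies $c_{uv}=c_{ru}+c_{rv}$. Hence the polynomials $m_u(X)+c_{ru}(t_u,X)$ form a $d$-motion of $\st(r)$. By Lemma \ref{rigid} there is $\rho_r\in\Sy_d$ with
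\[
m_u(X)=(\rho_r+c_{ru})(t_u,X)\qquad\text{for all vertices }u\text{ of }\st(r).
\]
Let $\{r,s\}$ be an edge and $F$ a facet containing it. For $u\in F$ we have $c_{ru}+c_{su}=c_{rs}$, and so $(\rho_r+\rho_s+c_{rs})(t_u,X)=0$. Then $c_{rs}=\rho_r+\rho_s$ by \eqref{interp}.
\end{proof}

\section{The quadrics of a cohomology class}

Let $S=K[x_1,\dots,x_n]$, and let $K[\Gamma]=S/I_\Gamma$ be the Stanley--Reisner ring of $\Gamma$. We assume that $\beta=\beta_1$ is positive, and fix $\FF$-valued cocycles $c^1,\dots,c^\beta$ whose classes form a basis of $H^1(\Gamma;\FF)$.

Let $\Theta=(\theta_0,\dots,\theta_d)$ be a sequence of linear forms $\theta_a=\sum_v\theta_{a,v}x_v$. For a cocycle $c$ and $0\le a<b\le d$, define
\[
q_{ab}(c)=\sum_{\{u,v\}}c_{uv}\,(\theta_{a,u}\theta_{b,v}+\theta_{a,v}\theta_{b,u})\,x_ux_v,
\]
where the sum runs over the edges of $\Gamma$. Let $J_\Theta\subset S$ be the ideal generated by $I_\Gamma$, $\Theta$ and all $q_{ab}(c^l)$.

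\begin{lemma}\label{socle}
Each $q_{ab}(c)$ lies in the socle of $K[\Gamma]/(\Theta)$.
\end{lemma}

\begin{proof}
Fix a vertex $r$, and let $\theta'_a=\sum_u c_{ru}\theta_{a,u}x_u$, where $u$ runs over the vertices of $\st(r)$. If $x_rx_ux_v\ne0$ in $K[\Gamma]$, then $c_{uv}=c_{ru}+c_{rv}$. Hence $x_rq_{ab}(c)=x_r(\theta'_a\theta_b+\theta'_b\theta_a)$ in $K[\Gamma]$.
\end{proof}

Let $\Theta^*$ be the special sequence with $\theta_{a,v}=t_v^a$. The polynomials $X^aY^b+X^bY^a$ with $0\le a<b\le d$ form a basis of $(X+Y)\Sy_d$. So, for $\Theta=\Theta^*$, the quadrics $q_{ab}(c)$ span the same space as the quadrics
\[
q(c,\omega)=\sum_{\{u,v\}}c_{uv}\,(t_u+t_v)\,\omega(t_u,t_v)\,x_ux_v\qquad(\omega\in\Sy_d).
\]

\begin{lemma}\label{degtwo}
One has $\dim_K(S/J_{\Theta^*})_2=\hat g_2$. In particular, $n\geq2d+1$.
\end{lemma}

\begin{proof}
The space $(S/J_{\Theta^*})_2$ is the cokernel of the map $\PP_{d+1}^{\,n}\oplus\Sy_d^{\,\beta}\to K[\Gamma]_2$ given by
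\[
\big((p_u),(\omega_l)\big)\longmapsto\sum_{u,v\in[n]}p_u(t_v)x_ux_v+\sum_{l}q(c^l,\omega_l).
\]
Take an element of the kernel. The coefficient of $x_u^2$ shows that $p_u=(X+t_u)m_u$ with $m_u\in\PP_d$. The coefficient of $x_ux_v$ then gives
\[
m_u(t_v)+m_v(t_u)=\sum_l c^l_{uv}\,\omega_l(t_u,t_v)
\]
for every edge $\{u,v\}$. By Proposition \ref{cocycle}, $\sum_lc^l\omega_l$ is a coboundary, so all $\omega_l$ vanish. Thus the kernel is the space of $d$-motions of $\Gamma$, which has dimension $\binom{d+1}2$ by Lemma \ref{rigid}. The cokernel has dimension
\[
(n+f_1)-(d+1)n-\beta\tbinom{d+1}2+\tbinom{d+1}2=\hat g_2.
\]
Finally, $\hat g_2\geq0$ and $f_1\le\binom n2$ give $\binom{d+1}2\le g_2\le\binom{n-d}2$.
\end{proof}

The next proposition is the key step. We take $K$ to be the rational function field
\[
K_0=\FF(t_1,\dots,t_n,w_{2d+1},\dots,w_n),
\]
and define $w_1,\dots,w_{2d}\in K_0$ by the equations
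\begin{equation}\label{moments}
\sum_{v=1}^nw_vt_v^i=0\qquad(0\le i\le2d-1).
\end{equation}
By Lagrange interpolation all $w_v$ are nonzero, since $n>2d$. Define a graded $K_0$-algebra homomorphism
\[
\pi^*:S\longrightarrow K_0[\xi_0,\dots,\xi_{d-1}],\qquad x_v\longmapsto w_v\sum_{i=0}^{d-1}t_v^i\xi_i.
\]
By \eqref{moments}, $\pi^*$ sends every form in $\Theta^*$ to zero.

\begin{proposition}\label{span}
Let $c$ be an $\FF$-valued cocycle which is not a coboundary. Then the quadrics $\pi^*(q(c,\omega))$, $\omega\in\Sy_d$, span $K_0[\xi_0,\dots,\xi_{d-1}]_2$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear functional on $K_0[\xi_0,\dots,\xi_{d-1}]_2$ which vanishes on all these quadrics. Put $\omega=\sum_{i,j}\lambda(\xi_i\xi_j)X^iY^j\in\Sy_d$. We must show that $\omega=0$.

Let $E$ be the symmetric $n\times n$ matrix with $E_{uv}=c_{uv}\omega(t_u,t_v)$ if $\{u,v\}$ is an edge, and $E_{uv}=0$ otherwise. We have $\lambda(\pi^*(x_ux_v))=w_uw_v\omega(t_u,t_v)$. Evaluating $\lambda$ on $\pi^*(q(c,\omega))$, for this same $\omega$, gives
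\begin{equation}\label{wu}
0=\sum_{\{u,v\}}E_{uv}^2\,(t_u+t_v)w_uw_v=\sum_{u,v\in[n]}E_{uv}^2\cdot w_u\cdot w_vt_v.
\end{equation}

\textit{Step 1}: Consider the linear system $\sum_uz_ut_u^i=0$ for $0\le i<d$. For $r>d$, let $z^r\in K_0^n$ be its unique solution with $z^r_r=1$ and $z^r_u=0$ for all other $u>d$. Squaring the entries of the $z^r$ gives the corresponding basis of solutions of the system $\sum_uz_ut_u^{2i}=0$, $0\le i<d$. By \eqref{moments}, the vectors $(w_u)$ and $(w_ut_u)$ solve this second system. Hence, for all $u\in[n]$,
\begin{equation}\label{expand}
w_u=\sum_{r>d}(z^r_u)^2\,w_r,\qquad w_ut_u=\sum_{r>d}(z^r_u)^2\,w_rt_r.
\end{equation}

Let $K_0^2$ be the subfield of squares. By \eqref{expand}, the $2(n-d)$ elements $w_r$, $w_rt_r$ with $r>d$ generate $K_0$ over $K_0^2$. Since $K_0$ is a rational function field in $2(n-d)$ variables over $\FF$, we have $[K_0:K_0^2]=2^{2(n-d)}$. So the squarefree monomials in these elements form a basis of $K_0$ over $K_0^2$. In particular, the products $w_r\cdot w_st_s$ with $r,s>d$ are linearly independent over $K_0^2$.

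Write $E(z,z')=\sum_{u,v}E_{uv}z_uz'_v$. Substituting \eqref{expand} into \eqref{wu} yields
\[
\sum_{r,s>d}E(z^r,z^s)^2\cdot w_r\cdot w_st_s=0.
\]
Therefore $E(z^r,z^s)=0$ for all $r,s>d$.

\textit{Step 2}: We define $m_1,\dots,m_n\in\PP_d$ by their values at $t_1,\dots,t_d$. For $u,v\le d$, let $m_u(t_v)=E_{uv}$ if $u<v$, and $m_u(t_v)=0$ otherwise. For $r>d$ and $u\le d$, let $m_r(t_u)=E_{ur}+m_u(t_r)$. Then the symmetric matrix
\[
E'_{uv}=E_{uv}+m_u(t_v)+m_v(t_u)
\]
vanishes in its first $d$ rows and columns. Hence $E'_{rs}=E'(z^r,z^s)$ for $r,s>d$. Since $\sum_vz^r_vm(t_v)=0$ for every $m\in\PP_d$, we also have $E'(z^r,z^s)=E(z^r,z^s)=0$. Thus $E'=0$.

We have shown that $c_{uv}\omega(t_u,t_v)=m_u(t_v)+m_v(t_u)$ on every edge. By Proposition \ref{cocycle}, the $\Sy_d$-valued cocycle $c\,\omega$ is a coboundary. As $c$ is not a coboundary, $\omega=0$.
\end{proof}

To pass to higher degrees we use two known results, both over an infinite field $K$ of characteristic $2$. Over such a field every homology manifold is orientable.

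\begin{lemma}[Schenzel \cite{Sc}, Novik--Swartz \cite{NS2}]\label{schenzel}
Let $\theta_1,\dots,\theta_d$ be a linear system of parameters of $K[\Gamma]$, and let $A=K[\Gamma]/(\theta_1,\dots,\theta_d)$. For $0\le j<d$,
\[
\dim_KA_j=h_j+\binom dj\sum_{i=1}^{j-2}(-1)^{j-i}\beta_i.
\]
The socle of $A$ is zero in degrees $0$ and $1$, and has dimension $\binom dj\beta_{j-1}$ in degree $j$ for $2\le j<d$.
\end{lemma}

\begin{lemma}[\cite{PP,APP,KX}]\label{lefschetz}
Let $\Sigma$ be an $\FF$-homology sphere of dimension $e-1$, and let $A'$ be the quotient of $K[\Sigma]$ by $e$ generic linear forms. Multiplication by a further generic linear form is injective from $A'_{j-1}$ to $A'_j$ whenever $2j\le e+1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K$ be the algebraic closure of $K_0$. Consider the pairs $(\Theta,\pi)$, where $\Theta$ consists of $d+1$ linearly independent linear forms and $\pi:S\to K[\xi_0,\dots,\xi_{d-1}]$ is a graded homomorphism vanishing on $\Theta$. These pairs form a vector bundle over an open subset of an affine space, and hence an irreducible variety. The following conditions are open.
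\begin{itemize}
\item[(a)] $\dim_K(S/J_\Theta)_2\le\hat g_2$.
\item[(b)] The quadrics $\pi(q_{ab}(c^1))$ span $K[\xi_0,\dots,\xi_{d-1}]_2$.
\end{itemize}
They hold for $(\Theta^*,\pi^*)$ by Lemma \ref{degtwo} and Proposition \ref{span}. So we can choose a pair satisfying (a) and (b) in which $\Theta$ is generic.

First we compute the Hilbert function of $S/J_\Theta$; this part of the argument follows \cite{NS2}. Let $A=K[\Gamma]/(\theta_1,\dots,\theta_d)$ and $1\le j\le k$. Suppose that $f\in A_{j-1}$ satisfies $\theta_0f=0$. For a vertex $v$, eliminating $x_v$ identifies $K[\st(v)]/(\theta_1,\dots,\theta_d)$ with a generic Artinian reduction of the Stanley--Reisner ring of the link of $v$. By Lemma \ref{lefschetz} with $e=d-1$, the image of $f$ in this ring is zero. Hence $x_vf=0$ in $A$. So the kernel of $\theta_0$ on $A_{j-1}$ is the socle in that degree, and Lemma \ref{schenzel} gives
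\[
\dim_K\big(K[\Gamma]/(\Theta)\big)_j=g_j+\binom{d+1}j\sum_{i=1}^{j-2}(-1)^{j-i}\beta_i.
\]
By Lemma \ref{socle}, passing to $S/J_\Theta$ changes only degree $2$, and lowers its dimension by at most $\beta\binom{d+1}2$. Together with (a), this shows that $\dim_K(S/J_\Theta)_j=\hat g_j$ for $0\le j\le k$.

Second, let $P=S/(\Theta)$, which is a polynomial ring in $p=g_1$ variables, and let $\bar J$ be the image of $J_\Theta$ in $P$. By (b), the map $P\to K[\xi_0,\dots,\xi_{d-1}]$ induced by $\pi$ is surjective. Choose variables $y_1,\dots,y_p$ of $P$ so that its kernel is $(y_{d+1},\dots,y_p)$. Again by (b), for $i\le j\le d$ the ideal $\bar J$ contains a quadric congruent to $y_iy_j$ modulo $(y_{d+1},\dots,y_p)$. Its initial monomial in the reverse lexicographic order with $y_1>\dots>y_p$ is $y_iy_j$. Thus the initial ideal of $\bar J$ contains $(y_1,\dots,y_d)^2$. The monomials outside the initial ideal form the required order ideal.
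\end{proof}

\section{Restricted $M$-vectors}

Let $p=d+m$ with $m\geq0$. We call a monomial in $x_1,\dots,x_p$ \textit{allowed} if it does not lie in $(x_1,\dots,x_d)^2$. We order monomials lexicographically with $x_1>\dots>x_p$. An order ideal $U$ is \textit{shifted} if $x_i\mu\in U$ and $i<j\le p$ imply $x_j\mu\in U$.

The ideal $(x_1,\dots,x_d)^2$ is generated by a lexsegment ideal in the first $d$ variables. Macaulay's theorem therefore holds modulo this ideal, in the following form (see \cite{Sh} and \cite{MP}).

\begin{lemma}[Shakin]\label{shakin}
A vector $(1,p,a_2,\dots,a_k)$ is a $d$-restricted $M$-vector if and only if the $a_j$ smallest allowed monomials of degree $j$, for $2\le j\le k$, exist and form an order ideal together with $1,x_1,\dots,x_p$.
\end{lemma}

This order ideal is shifted, because replacing $x_i$ by $x_j$ with $j>i$ turns an allowed monomial into a smaller allowed monomial.

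If $m=0$, the only $d$-restricted $M$-vector is $(1,d,0,\dots,0)$. Suppose that $m\geq1$, and put $b_j=\binom{m+j-1}j$. Let $a^{\langle j\rangle}$ be Macaulay's bound: $0^{\langle j\rangle}=0$, and if $a=\binom{n_j}j+\dots+\binom{n_i}i$ with $n_j>\dots>n_i\geq i\geq1$, then $a^{\langle j\rangle}=\binom{n_j+1}{j+1}+\dots+\binom{n_i+1}{i+1}$. For $j\geq2$ and $0\le a\le b_j+db_{j-1}$, define
\[
a^{[j]}=
\begin{cases}
a^{\langle j\rangle}&\text{if }a<b_j,\\
b_{j+1}+qb_j+r^{\langle j-1\rangle}&\text{if }a=b_j+qb_{j-1}+r,\ q\geq0,\ 0\le r<b_{j-1}.
\end{cases}
\]

\begin{proposition}\label{numerical}
Let $m\geq1$. An integer vector $(1,d+m,a_2,\dots,a_k)$ is a $d$-restricted $M$-vector if and only if
\[
0\le a_2\le\binom{m+1}2+dm\qquad\text{and}\qquad0\le a_{j+1}\le a_j^{[j]}\quad(2\le j<k).
\]
\end{proposition}

\begin{proof}
Let $L_j$ be the set of the $b_j$ monomials of degree $j$ in $x_{d+1},\dots,x_p$. In increasing order, the allowed monomials of degree $j$ form the blocks
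\[
L_j,\quad x_dL_{j-1},\quad\dots,\quad x_1L_{j-1}.
\]
Take the $a$ smallest of them, where $j\geq2$. Consider the allowed monomials of degree $j+1$ all of whose divisors of degree $j$ were taken. Applying Macaulay's theorem in each block, we see that they form an initial segment of length $a^{[j]}$. The statement now follows from Lemma \ref{shakin}.
\end{proof}

\section{Squeezed balls and handles}

In this section we realize every $d$-restricted $M$-vector. We first construct a $d$-ball in which vertices at opposite ends are not adjacent, and then use the missing edges to attach a handle. The ball is a union of cones over Kalai's squeezed balls \cite{K2}, and is close in spirit to the relative squeezed balls of Novik and Zheng \cite{NZ}. The handle is the one which appears in the triangulations of Walkup \cite{Wa} and K\"uhnel \cite{Ku}.

Fix $d\geq4$ and $p=d+m$ with $m\geq0$. Let $U$ be a shifted order ideal on $x_1,\dots,x_p$ consisting of allowed monomials of degree at most $k$. Let $a_j$ be the number of its monomials of degree $j$, and put $n=p+d+1$. We write $[i,j]=\{i,i+1,\dots,j\}$.

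For $1\le i\le p$, let $U_i$ be the set of monomials $\mu$ in $x_i,\dots,x_p$ with $x_i\mu\in U$, and let $U_{p+1}=\{1\}$. Then $U$ is the disjoint union of $\{1\}$ and the sets $x_1U_1,\dots,x_pU_p$. It is convenient to write $y_s=x_{p+1-s}$. For $\mu=y_{s_1}\cdots y_{s_e}\in U_i$ with $s_1\le\dots\le s_e$, define
\[
G_i(\mu)=[i+1,\,i+d-2e]\ \cup\ \bigcup_{r=1}^e\{i+d-2e+2r+s_r-1,\ i+d-2e+2r+s_r\}.
\]
In words, we start from $[i+1,i+d]$, divide its last $2e$ elements into pairs, and move the $r$-th pair $s_r$ steps to the right. This is a $d$-subset of $[i+1,n]$. It contains $i+1$ and $i+2$, since $e\le k-1$.

Let $D_i$ be the complex generated by the sets $G_i(\mu)$ with $\mu\in U_i$. The set $U_i$ is a shifted order ideal on the variables which occur in it. After reversing the order of the vertices, $D_i$ is the squeezed $(d-1)$-ball of $U_i$, in the notation of \cite[\S5]{Mu}. So the following holds by \cite{K2}.

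\begin{lemma}[Kalai]\label{squeezed}
The complex $D_i$ is a shellable $(d-1)$-ball, and $h_j(D_i)$ is the number of monomials of degree $j$ in $U_i$.
\end{lemma}

Let $C_i=\{i\}*D_i$ be the cone over $D_i$ with apex $i$. Note that $C_{p+1}$ is the simplex $[p+1,n]$. We define
\[
B=C_1\cup\dots\cup C_p\cup C_{p+1}.
\]
If $m\geq1$, we also define
\[
B'=C_1\cup\dots\cup C_p\cup C',
\]
where $C'$ is the simplex $\{p\}\cup[p+2,n]$.

\begin{lemma}\label{ball}
Both $B$ and $B'$ are PL $d$-balls with $h$-polynomial $\sum_ja_jt^j$. Each of them has the following properties.
\begin{itemize}
\item[(i)] The sets $F=[1,d]$ and $Z=[n-d+1,n]$ are disjoint facets of its boundary.
\item[(ii)] If $1\le u\le d$ and $v\geq n-d+u$, then $\{u,v\}$ is not an edge.
\end{itemize}
\end{lemma}

\begin{proof}
Call the maximal interval containing the least element of a set its \textit{first run}. The first run of every facet of every $C_i$ has length congruent to $d+1$ modulo $2$.

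We claim that, for $i\le p$, each $G=G_i(\mu)$ lies in exactly one facet of $C_{i+1}$. The first run of $G$ is $[i+1,i+d-2e]$. By parity, such a facet can only be $G\cup\{i+d-2e+1\}$. This set equals $\{i+1\}\cup G_{i+1}(\mu')$, where $\mu'=\prod_{s_r\geq2}y_{s_r-1}$. We have $\mu'\in U_{i+1}$ because $U$ is a shifted order ideal, and the claim follows.

Since $i+1\in G$, the set $G$ lies in no facet of $C_l$ with $l>i+1$. Thus $D_i$ is a $(d-1)$-ball in the boundary of $C_{i+1}\cup\dots\cup C_{p+1}$, and $i$ is a new vertex. Attaching $C_i$ therefore preserves the property of being a PL ball, and adds $t\,h(D_i,t)$ to the $h$-polynomial. With Lemma \ref{squeezed}, this proves the first statement for $B$.

Let $\tau$ be the transposition of $p$ and $p+1$. Every facet of $C_p$ contains both of these vertices, so $C_p\cup C'=\tau(C_p\cup C_{p+1})$. For $i<p$, no facet of $D_i$ lies in $C'$, since it contains $i+1$ and $i+2$. Hence the cones $C_{p-1},\dots,C_1$ can be attached exactly as before, which proves the first statement for $B'$.

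(i) The sets are disjoint because $n\geq2d+1$. A facet containing $F$ belongs to $C_1$, and by parity it is $[1,d+1]$. A facet of $C_i$ with $i\le p$ contains the two vertices $i,i+1\notin Z$, so it does not contain $Z$. Thus the only facet containing $Z$ is $C_{p+1}$ in $B$, and $C'$ in $B'$.

(ii) A facet containing $u$ belongs to some $C_i$ with $i\le u\le d$. Since $U$ consists of allowed monomials, $U_i$ involves only $y_1,\dots,y_m$. So every vertex of this facet is at most $i+d+m=n-d+i-1$, which is less than $v$.
\end{proof}

Let $H$ be the complex with facets
\[
H_l=[n-d+l,\,n]\cup[1,\,l]\qquad(1\le l\le d).
\]
It is a stacked $d$-ball with $2d$ vertices, and $F$ and $Z$ are facets of its boundary. Put $W=B\cup H$ and, if $m\geq1$, put $W'=B'\cup H$.

\begin{proposition}\label{bundle}
The complexes $\partial W$ and $\partial W'$ are PL triangulations of $S^{d-2}$-bundles over $S^1$ with
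\[
g_1=a_1,\qquad g_j=a_j+(-1)^j\binom{d+1}j\quad(2\le j\le k).
\]
The complex $\partial W$ is orientable if and only if $n(d+1)$ is even, and $\partial W'$ is orientable if and only if $\partial W$ is not.
\end{proposition}

\begin{proof}
A face of $H$ meeting both $F$ and $Z$ contains a pair as in Lemma \ref{ball}(ii). Hence $H$ meets $B$, and likewise $B'$, exactly in the two disjoint simplices $F$ and $Z$. So $W$ and $W'$ are obtained from a ball by attaching a $1$-handle. They are $(d-1)$-disk bundles over $S^1$, and each is orientable exactly when its boundary is.

The complex $\partial W$ is the union of $\partial B$ and $\partial H$ with the facets $F$ and $Z$ removed. Counting faces gives
\[
h(\partial W,t)=h(\partial B,t)+h(\partial H,t)-2-2t^d+(1-t)^d.
\]
For a $d$-ball one has $g_j(\partial B)=h_j(B)-h_{d+1-j}(B)$, and here this equals $a_j$ for $j\le k$. The stacked sphere $\partial H$ has $g$-vector $(1,d-1,0,\dots,0)$. Multiplying the displayed identity by $1-t$, we obtain
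\[
\sum_{j=0}^kg_j(\partial W)t^j\equiv\sum_{j=0}^ka_jt^j+(1-t)^{d+1}-1+(d+1)t\pmod{t^{k+1}}.
\]
This is the stated formula, and the computation for $\partial W'$ is the same.

The $n$ cyclic intervals $(i,i+1,\dots,i+d)$, taken modulo $n$, are facets of $W$. They form a closed sequence of adjacent facets which passes once through the handle. Orient each of them by the order just written. Two consecutive ones are then coherently oriented if and only if $d$ is odd. Hence $W$ is orientable if and only if $n(d+1)$ is even.

In $W'$ the facet $C_{p+1}$ of this sequence is replaced by $C'=\tau(C_{p+1})$, which we orient by means of $\tau$. Since $\tau$ fixes $Z$ pointwise, the relation of this facet to the next one, $H_1$, is unchanged. Since $\tau$ reverses the orientation of the preceding facet $[p,n-1]$, the relation to that facet is reversed. So $W'$ is orientable if and only if $W$ is not.
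\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Both bundles have $\beta_1=1$ and $\beta_i=0$ for $2\le i\le d-3$. So the vector in (i) is $(1,\hat g_1,\dots,\hat g_k)$, and Theorem \ref{main2} shows that (i) is necessary. If $g_1=d$, the triangulation has $2d+1$ vertices. Bagchi and Datta \cite{BD} proved that, for $d\geq4$, there is only one triangulated closed $(d-1)$-manifold with $2d+1$ vertices which is not simply connected (see also \cite{CSS}). It must be the complex $\partial W$ with $m=0$, which is orientable exactly when $d$ is odd. Thus (ii) is necessary.

Conversely, suppose that (i) and (ii) hold. By Lemma \ref{shakin}, the vector in (i) counts a shifted order ideal $U$ of allowed monomials of degree at most $k$. If $g_1>d$, Proposition \ref{bundle} gives PL triangulations of both bundles with the prescribed $g$-vector. If $g_1=d$, then $n=2d+1$, and $\partial W$ triangulates $M$ by (ii).
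\end{proof}

As a consequence we obtain the sharp upper bound theorem for these manifolds.

\begin{cor}
Let $M$ be as in Theorem \ref{main1}, and let $n=2d+1+m$ with $m\geq1$. Among the triangulations of $M$ with $n$ vertices there is one which maximizes all face numbers at once. Its $g$-vector satisfies
\[
g_j=\binom{m+j-1}j+d\binom{m+j-2}{j-1}+(-1)^j\binom{d+1}j\qquad(2\le j\le k).
\]
\end{cor}

\begin{proof}
By Klee's relations, each face number is a nonnegative linear combination of $g_1,\dots,g_k$ plus a constant depending only on $M$. By Theorem \ref{main1}, all $g_j$ are largest when $U$ consists of all allowed monomials of degree at most $k$.
\end{proof}

\begin{rem}
The proof of (i) uses only homology over $\FF$. Hence every homology manifold with the $\FF$-Betti numbers of $S^{d-2}\times S^1$ has the face vector of a PL triangulation of one of the two bundles.
\end{rem}

\end{document}
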